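# Heisenberg categorification for every Frobenius superalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosso and Savage proved that the Heisenberg category of a nonnegatively graded Frobenius superalgebra $B$ categorifies the associated lattice Heisenberg algebra, provided $B$ is not concentrated in degree zero. We remove every hypothesis on $B$ and allow any central charge. The grading may be trivial, the trace may be odd, and the Nakayama automorphism may have infinite order. The Clifford case proves the conjectured categorification of the twisted Heisenberg algebra.

## 1. Introduction

Let $\mathbb F$ be a field of characteristic zero and $B$ a finite-dimensional $\mathbb Z$-graded Frobenius superalgebra. Put $W_n=B^{\otimes n}\rtimes S_n$.

The Heisenberg category $\mathcal H_\ell(B)$ of central charge $-\ell$ is a monoidal supercategory generated by objects $P,Q$ (§2). Killing certain central bubbles gives its reduced quotient $\overline{\mathcal H}_\ell(B)$ (§3.3). The Rosso–Savage category of $B$ is $\overline{\mathcal H}_1(B^{\rm op})$ (§8).

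For such a category, $K_0$ means the split Grothendieck group after adjoining shifts, direct sums and summands, using even morphisms of degree zero. For an algebra, it means that of finitely generated graded projective right supermodules. Both are modules over $\mathbb Z_{q,\pi}=\mathbb Z[q^{\pm1},\pi]/(\pi^2-1)$.

### Previous results

The Grothendieck ring was known to be a Heisenberg algebra in these cases.

* **Rosso–Savage** [RS, Thm. 10.5]: $\ell=1$, and the grading is nonnegative and nontrivial.
* **Savage** [S1, Thm. 1.5]: other central charges, for the same gradings, with even trace and additional bubble relations.
* **Brundan–Savage–Webster** [BSW1, Thm. 1.1]: $B=\mathbb F$ and all $\ell$, proving Khovanov's conjecture [Kh].
* **Brundan–Savage–Webster** [BSW2]: all $\ell$, when $B$ is symmetric with even trace, nonnegatively graded, and $B_0$ is purely even and semisimple.

These results cover no trivially graded nonsemisimple algebra. They also exclude the Clifford superalgebra, which gives the twisted Heisenberg category of Cautis–Sussan [CS]. There the isomorphism was conjectural; see [OR, §1].

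### New results

There is an isomorphism $\mathcal H_{-\ell}\cong\mathcal H_\ell^{\rm op}$ exchanging $P$ and $Q$. We therefore state the results for $\ell\ge0$. For $\ell<0$ they hold with the roles of $P$ and $Q$ exchanged.

For algebraically closed $\mathbb F$, we use the coefficient ring of [RS]. It is $\mathbf k=\mathbb Z[\frac12,q^{\pm1}]$, with $\pi=1$, if some simple $B$-module is isomorphic to its parity shift, and $\mathbf k=\mathbb Z_{q,\pi}$ otherwise. Induction and restriction make
$$H^+=\bigoplus_n K_0(W_n)\otimes\mathbf k,\qquad H^-=\bigoplus_n K_0(W_n^{\rm op})\otimes\mathbf k$$
into Hopf algebras. Let $V=\bigoplus_{i=0}^{\ell-1}Bx^i$ be the $B$-bimodule of §2.1. Pair projective left and right $W_j$-modules by
$$\langle M,N\rangle_\ell=\operatorname{grdim}\;N\otimes_{W_j}(V^{\otimes j}\otimes\mathbb FS_j)\otimes_{W_j}M,$$
and let different $j$ be orthogonal. The lattice Heisenberg algebra $\mathfrak h_\ell(B)$ is $H^+\otimes H^-$ with the cross relation
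$$MN=\sum\langle M_{(1)},N_{(2)}\rangle_\ell\,N_{(1)}M_{(2)}.$$
In particular, $\mathfrak h_1(B^{\rm op})$ is the algebra $\mathfrak h_B$ of [RS, Def. 5.1].

**Theorem A.** Let $B$ be arbitrary and let $\mathcal H$ be $\mathcal H_\ell(B)$ or $\overline{\mathcal H}_\ell(B)$.

1. Over any field of characteristic zero, the actions of $W_n\otimes W_m^{\rm op}$ on $P^nQ^m$ induce an isomorphism of $\mathbb Z_{q,\pi}$-modules
$$\bigoplus_{n,m\ge0}K_0(W_n\otimes W_m^{\rm op})\xrightarrow{\ \sim\ }K_0(\mathcal H).$$
2. If $\mathbb F$ is algebraically closed, this gives an algebra isomorphism $\mathfrak h_\ell(B)\cong K_0(\mathcal H)\otimes\mathbf k$.
3. In particular, [RS, Thm. 10.5] holds with no hypothesis on the grading.

Part 1 does not invert $2$. Taking the trivial grading gives the ungraded statement, for example for every finite-dimensional Hopf algebra. We make no claim in positive characteristic.

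The proof rests on a structure theorem. Here $D_n$ is the affine wreath product algebra, and $\Lambda$ is an explicit free supercommutative algebra (§3.2).

**Theorem B.** Let $I_{n,m}\subset\operatorname{End}_{\mathcal H_\ell(B)}(P^nQ^m)$ be spanned by the morphisms factoring through words of length less than $n+m$. Then
$$D_n\otimes D_m^{\rm op}\otimes\Lambda\longrightarrow\operatorname{End}(P^nQ^m)/I_{n,m}$$
is an isomorphism. In particular, $\operatorname{End}(\mathbb 1)=\Lambda$ and $\operatorname{End}(P^n)=D_n\otimes\Lambda$.

For symmetric $B$ with even trace, this follows from the basis theorem of [BSW2]. In general it gives the description of $\operatorname{End}(P^n)$ conjectured in [RS, Conj. 8.16].

**Method and credit.** Filtering by word length and using Quillen's argument [Q] is Khovanov's strategy [Kh, §5], completed in [BSW1]. Proving independence by tensoring two cyclotomic actions is due to Webster [W] and [BSW1, BSW2]. That method needs actions with disjoint spectra, which we construct when the Nakayama automorphism has finite order. We reach that case by reduction to a finite field. We also encode all bubbles in one normal skew Laurent series, which treats nonsymmetric and odd traces together. Finally, we apply Quillen's argument after removing a nilpotent ideal.

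## 2. The category

Formulas are written for even elements and extended by the Koszul sign rule. Formally, one multiplies odd elements by auxiliary odd scalars. This is legitimate because the structure maps $\operatorname{res},\Theta,s,c,d$ below are even for either parity of the trace. "Central" and "commute" are meant in the super sense.

Sections 2 and 3.1 allow any $\ell\in\mathbb Z$. They are valid over any commutative ring containing $\frac12$, if $B$ is free with perfect trace pairing.

### 2.1. Laurent series

Let $\operatorname{tr}$ have degree $-\delta$ and parity $\sigma$. Define $\psi$ by $\operatorname{tr}(ab)=(-1)^{\bar a\bar b}\operatorname{tr}(b\psi(a))$. Let $x$ have degree $\delta$ and parity $\sigma$, with $bx=(-1)^{\sigma\bar b}x\psi(b)$. Put
$$R=\bigoplus_{j\ge0}Bx^j\ \subset\ L=\Big\{\sum_{j\le N}b_jx^j : N\in\mathbb Z\Big\}.$$
We call the degree in $x$ the *order*. Let $L_{<j}$ consist of the series of order less than $j$, and put $V=R\cap L_{<\ell}$. Write $h=h_++h_-$ according to $L=R\oplus L_{<0}$. For a superspace $E$, let $R_E,L_E$ be the analogous spaces with coefficients in $B\otimes E$.

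The functional $\operatorname{res}(\sum b_jx^j)=\operatorname{tr}(b_{-1})$ is even. It is supersymmetric, as one checks against elements of $B$ and against $x$, using $\operatorname{tr}\psi=\operatorname{tr}$.

Let $e^i$ run over a homogeneous basis $\{bx^j\}$ of $R$, and define $e_i\in L_{<0}$ by $\operatorname{res}(e^ie_{i'})=\delta_{ii'}$. Put $\Theta=\sum e_i\otimes e^i$, and write $\phi^\circ$ for the flip of a tensor $\phi$. The Casimir element $\Theta+\Theta^\circ$ satisfies $\phi(\Theta+\Theta^\circ)=(\Theta+\Theta^\circ)\phi^\circ$. So for $\phi\in R\otimes R$ we can define
$$\partial\phi=\phi\Theta-\Theta\phi^\circ=\Theta^\circ\phi^\circ-\phi\Theta^\circ.\tag{1}$$
The two expressions show that $\partial$ preserves $R\otimes R$ and $V\otimes V$. It lowers total order by one. For $r\in R$,
$$\partial r:=\partial(r\otimes1)=\sum(re_i)_+\otimes e^i,\qquad \partial(1\otimes r)=-\sum(e_ir)_+\otimes e^i.\tag{2}$$
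We abbreviate $\partial r=\sum r^{(1)}\otimes r^{(2)}$. In $\partial x\in B\otimes B$, both factors run over bases of $B$.

### 2.2. Presentation

The category $\mathcal H_\ell$ is generated by a copy of $R$ acting on $P$ and by even degree-zero morphisms
$$s:PP\to PP,\qquad c:\mathbb 1\to QP,\qquad d:PQ\to\mathbb 1.$$
We impose the zigzag identities for $(c,d)$, the braid relation, $s^2=1$, and
$$\phi s-s\phi^\circ=\partial\phi\qquad(\phi\in R\otimes R).\tag{3}$$
Since $\partial(\phi\chi)=\phi\,\partial\chi+(\partial\phi)\chi^\circ$, it suffices to impose (3) on generators. There it is the usual token or dot slide.

Write $r^*,s^*$ for the mates under $(c,d)$, and put
$$c_r=(1\otimes r)c,\qquad d_r=d(r\otimes1),\qquad t=(1_{QP}\otimes d)(1\otimes s\otimes1)(c\otimes1_{PQ}).$$
For $\ell\ge0$, we finally invert
$$\rho=\big(t,(c_r)\big):PQ\oplus(V\otimes\mathbb 1)\to QP.$$
For $\ell<0$, we instead invert the map out of $PQ$ with components $t$ and $d_r$, for $r$ in a basis of $R\cap L_{<-\ell}$.

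This form of presentation is due to Brundan [B]. For even trace it is [S1, Def. 1.1]. The assignment $P\leftrightarrow Q$, $r\mapsto r^*$, $s\mapsto-s^*$, $c\leftrightarrow d$ defines an isomorphism $\Omega:\mathcal H_{-\ell}\to\mathcal H_\ell^{\rm op}$. It preserves (3) by (1).

Let $D_n$ be generated by $R^{\otimes n}$ and $S_n$, subject to (3) on adjacent strands and commutation on disjoint strands. We number strands from the right and write $r_i$ for $r$ on strand $i$. Then $D_n$ acts on $P^n$, and $D_m^{\rm op}$ acts on $Q^m$ by mates.

**Lemma 1.** Multiplication $R^{\otimes n}\otimes\mathbb FS_n\to D_n$ is bijective, and there is a graded algebra retraction $D_n\to W_n$.

*Proof* (following [RS, Prop. 8.14]; see also [S2]). Spanning follows from (3).

Put $J_{ij}=(\partial x)_{ij}\,(i\ j)$. This element commutes with $B$ on every strand except $i$, where it satisfies the same relation as $x$. Hence $\sum_{j<i}J_{ij}$ commutes with $W_{i-1}$. We obtain a homomorphism $D_n\to W_{N+n}$ by placing $W_n$ on the last $n$ strands and sending $x_i$ to $\sum_{j<N+i}J_{N+i,j}$. For $N=0$ it is the retraction.

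Now let $N$ be large, and consider the image of $\beta x^{\mathbf a}w$, where $0\ne\beta\in B^{\otimes n}$ and $w\in S_n$. Its permutations move at most $|\mathbf a|$ of the first $N$ points. Equality holds exactly when the factors $J_{ij}$ use distinct $j\le N$, and such a permutation determines $\mathbf a$, $w$ and the $j$'s. Its coefficient is nonzero, because $\zeta J_{ij}\ne0$ whenever $\zeta\neq0$ does not involve strand $j$. Looking at terms with maximal $|\mathbf a|$ proves independence. ∎

We will use the following consequence, and its mirror image with the extra strand on the right:
$$D_{n+1}=R\otimes D_n+D_ns_nD_n.\tag{4}$$

## 3. The bubble series

### 3.1. Definition

Let $M$ be a linear superfunctor from our category to superspaces. Put $E=M(\mathbb 1)$, $U=M(PQ)$ and $U'=M(QP)$. Both $U$ and $U'$ are $R$-bimodules, with the left action on $P$ and the right action on $Q$. The map $\gamma:R_E\to U'$, $r\otimes e\mapsto c_re$, is a bimodule map.

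For $u\in U$, put $u^-=\sum e_i\otimes d_{e^i}u\in L_E$, so that $\operatorname{res}(ru^-)=d_ru$. Supersymmetry of $\operatorname{res}$ gives $(rur')^-=(ru^-r')_-$. Thus
$$\widetilde U=\{(u,h)\in U\oplus L_E: h_-=u^-\}$$
is a bimodule. By (2), the mates of (3) are
$$r\,t(u)-t(ru)=\gamma((ru^-)_+),\qquad t(u)\,r-t(ur)=\gamma((u^-r)_+).$$
These identities say that
$$T:\widetilde U\to U',\qquad T(u,h)=t(u)+\gamma(h_+),$$
is a bimodule map. Put $K=\ker T$. We have not yet used the inversion relation.

For either sign of $\ell$, the inversion relation says that $(u,h)\mapsto(T(u,h),h\bmod L_{E,<\ell})$ is bijective. Hence $(u,h)\mapsto h$ identifies $K$ with a sub-bimodule of $L_E$ complementary to $L_{E,<\ell}$.

Take $M=\operatorname{Hom}(\mathbb 1,-)$, so that $E$ is the supercommutative algebra $Z=\operatorname{End}(\mathbb 1)$. There is a unique pair $(c',O)\in K$ with
$$c':\mathbb 1\to PQ,\qquad O=\sum_{j\ge0}o_jx^{\ell-j},\qquad o_0=1,\quad o_j\in B\otimes Z.$$
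It is homogeneous. Since $K$ is a bimodule,
$$t(rc'r')=-c_{(rOr')_+},\qquad d(rc'r')=\operatorname{res}(rOr').\tag{5}$$
For any $M$, the space $K$ contains $R_EO$ and $OR_E$. Both are complementary to $L_{E,<\ell}$, by division with remainder. Therefore
$$K=R_EO=OR_E.\tag{6}$$
In particular, $O$ is *normal*, meaning $R_ZO=OR_Z$. Let $Z_0\subset Z$ be the subalgebra generated by the coordinates of the $o_j$ in a basis of $B$.

### 3.2. Normal series

For $j\ge1$, put $\mathfrak g_j=\{\eta\in Bx^{-j}:[\eta,R]\subset R\}$. Thus $\mathfrak g_1$ is the centralizer of $B$ in $Bx^{-1}$, and for $j\ge2$ the space $\mathfrak g_j$ consists of the central elements of $L$ in $Bx^{-j}$. Define
$$\Lambda=\operatorname{Sym}\Big(\bigoplus_{j\ge1}\mathfrak g_j^*\Big).$$

Let $G$ be a supercommutative $\mathbb F$-algebra. A monic series in $L_G$ of order $\ell$ and parity $\ell\sigma$ is uniquely $\exp(\eta)x^\ell$, with $\eta$ even of negative order. Both $\operatorname{ad}\eta$ and $\exp(\operatorname{ad}\eta)-1$ lower order, and each is a power series in the other. So the series is normal exactly when $[\eta,R_G]\subset R_G$.

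Normal series of this kind therefore correspond to homomorphisms $\Lambda\to G$. In particular, $O$ defines a graded surjection $\Lambda\to Z_0$.

**Lemma 2.** Let $G$ be a finite-dimensional Grassmann algebra. Every such normal series agrees, to any prescribed order, with a normal Laurent polynomial.

*Proof.* It suffices to write $\eta=\eta'+\eta''$ with $\eta'$ central and $\eta''\in\mathfrak g_1\otimes G$ nilpotent. We can then truncate the central series $\exp(\eta')$.

The terms of order below $-1$ are central, and the augmentation ideal of $G$ is nilpotent. So we need only treat an even element $\eta=bx^{-1}\in\mathfrak g_1$.

Since $\eta$ commutes with $B$, we have $bB=Bb$ and $\eta^n=b^nx^{-n}$. The Fitting decomposition of $B$ under multiplication by $b$ is thus a decomposition into two-sided ideals. Its central idempotents are fixed by $\psi$, so they are central in $L$. On the factor where $b$ is nilpotent, so is $\eta$. On the factor where $b$ is invertible, $\eta$ commutes with $x=\eta^{-1}b$ and is central. ∎

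### 3.3. Sliding across a strand

From now on $\ell\ge0$. For $\alpha:XP\to YP$, define the partial trace
$$\tau(\alpha)=(1_Y\otimes d)(\alpha\otimes1_Q)(1_X\otimes c').$$

**Lemma 3.** Let $F=O_+$, with its coefficients placed in the rightmost region. Then
$$c'\otimes1_P=u_0-\sum F^{(1)}\otimes c_{F^{(2)}},\qquad u_0:=(1\otimes t)(s\otimes1)(1_P\otimes c').\tag{7}$$
If $z$ is a coordinate of $o_j$, then $z\otimes1_P-1_P\otimes z$ is a sum of terms $r\otimes z'$, where $z'$ is a coordinate of some $o_i$ with $i\le j-2$.

*Proof.* Use $M=\operatorname{Hom}(P,-\otimes P)$ and identify $U'$ with $\operatorname{End}(PP)$ by adjunction. Then $\gamma(r\otimes e)=r\otimes e$ and $t(r\otimes c_{r'})=(1\otimes r')s(1\otimes r)$.

A mate of the braid relation is $(t\otimes1)(1\otimes t)(s\otimes1)=(1\otimes s)(t\otimes1)(1\otimes t)$. Together with (5) and (3), it gives
$$t(u_0)=-s(1\otimes F)s=-F\otimes1+\sum(1\otimes F^{(2)})\big(s(1\otimes F^{(1)})+\partial F^{(1)}\big).$$
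Let $u$ be the right side of (7). It follows that $(u,h)\in K$, where
$$h_+=F\otimes1-\sum(1\otimes F^{(2)})\,\partial F^{(1)},\qquad h_-=u^-.$$
This $h$ is monic of order $\ell$. By uniqueness, $u=c'\otimes1_P$, and $h$ is $O$ with its coefficients placed to the left of the strand.

Using $s(r\otimes1)s=1\otimes r+s\,\partial r$ and (5), we also obtain
$$\begin{aligned}\operatorname{res}(rh)=d_ru&=\tau\big(s(r\otimes1)s\big)-\sum F^{(2)}rF^{(1)}\\&=1_P\otimes\operatorname{res}(rO)-\sum(r^{(2)}O)_+r^{(1)}-\sum F^{(2)}rF^{(1)}.\end{aligned}$$
Give $x$ weight $1$ and the coordinates of $o_j$ weight $j$. In the formulas for $h_+$ and $\operatorname{res}(rh)$, the correction terms have weight two less than the main term. This proves the last assertion. ∎

By triangularity, elements of $Z_0$ can be moved across a $P$-strand in either direction, at the cost of labels from $R$. Taking mates gives the same for $Q$.

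The coordinates of $o_1$ move across all strands unchanged. We define $\overline{\mathcal H}_\ell$ by setting them to zero. Its morphism spaces are obtained by base change along $\Lambda\to\Lambda/(\mathfrak g_1^*)$. So Theorem B implies the same statement for $\overline{\mathcal H}_\ell$, with this smaller free supercommutative algebra.

## 4. Surjectivity in Theorem B

We first show that every morphism out of $\mathbb 1$ is a sum of partial traces of simple ones, as in Alexander's theorem on braids.

Let $\widehat D_j\subset\operatorname{End}(P^j)$ be the image of $D_j\otimes Z_0$. By Lemma 3, $\widehat D_i\otimes\widehat D_j\subset\widehat D_{i+j}$. For a word $w$, define subspaces $\mathsf N(w)^i_j\subset\operatorname{Hom}(P^i,wP^j)$ recursively:
$$\mathsf N(\varnothing)^i_j=\delta_{ij}\widehat D_j,\qquad \mathsf N(wP)^i_j=\mathsf N(w)^i_{j+1},$$
$$\mathsf N(wQ)^i_j=(1_{wQ}\otimes\widehat D_j)(1_w\otimes c\otimes1_{P^{j-1}})\,\mathsf N(w)^i_{j-1}.$$
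The last space is zero if $j=0$. Suppressing indices, induction gives
$$\mathsf N(uv)=(1_u\otimes\mathsf N(v))\,\mathsf N(u),\qquad \mathsf N(w)\otimes1_P\subset\mathsf N(w).$$

Put $\mathsf S(w)^i_j=\sum_a\tau^a\big(\mathsf N(w)^{i+a}_{j+a}\big)$. These spaces are stable under composition with $\widehat D_i$ and $\widehat D_j$. Equation (7) gives
$$\tau(\alpha)\otimes1_P=\tau\big(s(\alpha\otimes1_P)s\big)-\sum F^{(2)}\alpha F^{(1)},$$
where $s,F^{(1)},F^{(2)}$ act on the rightmost strands. Induction on the number of traces now gives $\mathsf S(w)\otimes1_P\subset\mathsf S(w)$. Since $\tau(\beta)\alpha=\tau(\beta(\alpha\otimes1))$ and $\beta\tau(\alpha)=\tau((\beta\otimes1)\alpha)$, it follows that
$$(1_u\otimes\mathsf S(v))\,\mathsf S(u)\subset\mathsf S(uv).$$

**Lemma 4.** For every word $w$, $\operatorname{Hom}(\mathbb 1,w)=\mathsf S(w)^0_0$.

*Proof.* Call $\eta:w\to w'$ *good* if $(\eta\otimes1)\mathsf N(w)\subset\mathsf S(w')$. By the properties above, a good $\eta$ then maps $\mathsf S(uwv)$ into $\mathsf S(uw'v)$ for all $u,v$. It therefore suffices to show that the generators are good.

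This is immediate for $r,s,c$, and follows from the zigzag identity for $d$. For the entries of $\rho^{-1}$, we need
$$\mathsf N(QP)\subset(t\otimes1)\,\mathsf S(PQ)+\sum_{r\in V}(c_r\otimes1)\,\mathsf S(\varnothing).$$
By (4) and the identity $(1\otimes s)(c\otimes1)=(t\otimes1)(1\otimes c)$, the space $\mathsf N(QP)$ lies in the sum of $(t\otimes1)\mathsf N(PQ)$ and the spaces $c_r\otimes\widehat D_j$, for $r\in R$.

Divide to get $r=r'+(r''O)_+$, with $r'\in V\otimes Z_0$ and $r''\in R\otimes Z_0$. Then $c_r=c_{r'}-t(r''c')$ by (5). Finally, $r''c'=\tau(r''\otimes c)$ lies in $\mathsf S(PQ)$, and hence so does $r''c'\otimes1_{P^j}$. ∎

Write $\Delta$ for the image of $D_n\otimes D_m^{\rm op}\otimes Z_0$ in $\operatorname{End}(P^nQ^m)$, for whichever $n,m$ are relevant. Write $\cup,\cap$ for $c',d$ placed between the $P$'s and the $Q$'s. Apply Lemma 4 to $w=Q^nP^nQ^mP^m$ and use adjunction. This gives
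$$\operatorname{End}(P^nQ^m)=\sum_a\cap^a\,\Delta\,\cup^a.$$

We claim that
$$\cap\,\Delta\,\cup\ \subset\ \Delta+\Delta\cup\Delta\cap\Delta.\tag{8}$$
By the mirror image of (4), we may assume that each side of the closed strand carries either one label or one crossing. Equations (5) and (7) evaluate the four cases.

* Two labels give $\operatorname{res}(rOr')\in Z_0$.
* A crossing only on the $P$-side gives $-(Or)_+$ on the adjacent $P$-strand.
* A crossing only on the $Q$-side gives $-((rO)_+)^*$ on the adjacent $Q$-strand.
* Two crossings give $(1_{PQ}\otimes d)(u_0\otimes1_Q)=c'd+\sum F^{(1)}\otimes(F^{(2)})^*$.

The last two cases use $(d\otimes1)(1\otimes s^*)=(1\otimes d)(t\otimes1)$. This proves (8).

Repeated use of (8) either cancels all cups and caps or arranges that all caps are applied before all cups. Hence $\operatorname{End}(P^nQ^m)=\Delta+I_{n,m}$.

## 5. Injectivity in Theorem B

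In this section we ignore the $\mathbb Z$-grading.

### 5.1. Cyclotomic actions

The following standard construction (compare [Kl, Ch. 7] and [S2]) works in any characteristic other than two. Let $G$ be supercommutative. Let $f\in R_G$ be monic of order $e$, normal, and homogeneous in parity. Put $D_n^f=(D_n\otimes G)/(f_1)$.

**Lemma 5.** The monomials of Lemma 1 with all exponents less than $e$ form a $G$-basis of $D_n^f$. The category $\mathcal H_e$ acts on right modules over these algebras, with $P$ acting by induction and $Q$ by restriction. On $v=D_0^f$ we have $Qv=0$ and $O=f$.

*Proof.* Work over $G$, and let $\mathfrak a_n=(f_1)\subset D_n$. Let $D'\subset D_{n+1}$ be the subalgebra on strands $2,\dots,n+1$, which commutes with $f_1$. Put $\omega=s_1\cdots s_n$. Lemma 1 and (3) give, for $n\ge1$,
$$D_{n+1}=D'D_n+R_1\omega D_n=\sum_js_{j-1}\cdots s_1R_1D',\qquad D'\omega\subset\omega D_n+D'D_n.$$
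Since $fR=Rf$, it follows that
$$\mathfrak a_{n+1}=D_{n+1}\mathfrak a_n+\sum_js_{j-1}\cdots s_1(Rf)_1\,\omega D_n.$$

The element $s_{j-1}\cdots s_1(rf)_1\omega$ has leading term $(rx^e)_js_j\cdots s_n$. So these elements, for $r$ in our basis of $R$, together with the elements $r_js_j\cdots s_n$ with $r$ of order less than $e$, form a right $D_n$-basis of $D_{n+1}$. The second family is therefore a right $D_n^f$-basis of $D_{n+1}^f$. For $n=0$ this is clear.

The stated monomials span $D_n^f$, because $x_i^e$ is congruent to terms of lower order. Their number is the rank, so they form a basis.

Let labels and crossings act by left multiplication on the new strands. Then $\rho$ is the map
$$(D_n^f\otimes_{D_{n-1}^f}D_n^f)\oplus\big((R\cap L_{<e})\otimes D_n^f\big)\to D_{n+1}^f,$$
given by $\alpha\otimes\beta\mapsto\alpha s_n\beta$ and $r\otimes\beta\mapsto r_{n+1}\beta$. It sends a right $D_n^f$-basis to the one just found. On $v$ we have $K=\ker\gamma=R_Gf$, so $O=f$. ∎

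### 5.2. A tensor product action

Suppose now that $B$ is defined over a field $\mathbb E$ of characteristic other than two, and that $\psi^a=1$ for some even $a>0$. Then $y=x^a$ is even and central. Let $G$ be a finite-dimensional Grassmann algebra over $\mathbb E$, and let $f$ be as above, of order $a+\ell$. Put $\mathbb K=\mathbb E(\lambda)$ and $g=y-\lambda$.

Lemma 5 gives two actions over $\mathbb K$, which we call colours 1 and 2:

1. the action of $\mathcal H_{a+\ell}$ defined by $f$;
2. the action of $\mathcal H_{-a}$, through $\Omega$, on the opposite of the category defined by $g$.

In each, keep only the objects $wv$ for words $w$. Let $\mathcal M$ be the additive envelope of their $\mathbb K$-linear tensor product. It has finite-dimensional morphism spaces, commuting actions $(P_i,Q_i)$, and an object $v=v_1\boxtimes v_2$.

On $v$ we have $O_1=f$ and $O_2=g^{-1}$. Indeed, $g$ kills $P_2Q_2v$, so $gO_2$ is a monic polynomial of order zero.

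The two colours have disjoint spectra:

**(a)** On a strand of colour 1, $y$ is killed by a nonzero polynomial over $\mathbb E$.

**(b)** On a strand of colour 2, every nonzero polynomial in $y$ over $\mathbb E$ is invertible.

Statement (a) holds by finite-dimensionality over $\mathbb E$. For (b), use the basis of $D_n^g$ over $\mathbb E[\lambda]$ and give $\lambda$ order $a$. Then $y_i-\lambda$ has order less than $a$, and reduction to the basis does not raise order. So multiplication by $p(y_i)$ is injective for $0\ne p\in\mathbb E[y]$, and hence invertible over $\mathbb K$.

**(c)** An even element of $R\otimes R$ or $R\otimes R^{\rm op}$ that is defined over $\mathbb E$ and monic in the colour-2 factor acts invertibly on two strands of different colours.

To see this, use (a) to replace the colour-1 factor by a finite-dimensional quotient, and (b) to tensor the other factor over $\mathbb E[y]$ with $\mathbb E(y)$. The element becomes a non-zero-divisor in a finite-dimensional $\mathbb E(y)$-algebra, so it is a unit.

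**Proposition 6.** The category $\mathcal H_\ell$ acts on $\mathcal M$ with $P=P_1\oplus P_2$ and $Q=Q_1\oplus Q_2$. On $v$ we have $O=fg^{-1}$.

*Proof.* Let $r,c,d$ act diagonally, and keep the given crossings on $P_iP_i$.

*Two strands.* Put $\theta=(y\otimes1-1\otimes y)^{-1}\partial y$. Since $\partial y=(y\otimes1-1\otimes y)\Theta$, equation (1) gives
$$\phi\theta-\theta\phi^\circ=\partial\phi,\qquad\theta^\circ=-\theta.$$
Localize $D_2$ at the central element $(y\otimes1-1\otimes y)^2$. There $\phi(s-\theta)=(s-\theta)\phi^\circ$, so $(s-\theta)^2=1-\theta^2$ commutes with $R\otimes R$. By Lemma 1, this commutation holds in the localization of $R\otimes R$ itself.

Let $\varsigma$ be the canonical interchange of the two colours, and define
$$s=\theta+\varsigma\quad\text{on }P_1P_2,\qquad s=\theta+\varsigma(1-\theta^2)\quad\text{on }P_2P_1.$$
These are defined by (c). The identities above give (3) and $s^2=1$.

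*The braid relation.* Put $\beta=s_1s_2s_1-s_2s_1s_2$. The two-strand relations express $y_i\beta-\beta y_{4-i}$ as an $R^{\otimes3}$-combination of $1,s_1,s_2,s_1s_2,s_2s_1$. Its coefficients vanish, by Lemma 1 for $D_3$. By (a) and (b), $\beta$ therefore maps $P_iP_jP_k$ into $P_kP_jP_i$.

This component vanishes for the colourings $111$ and $222$. For $112$ and $122$, its vanishing says that $\varsigma$ commutes with a monochrome crossing, which is true. Moreover, $\beta s_1=-s_2\beta$ and $\beta s_2=-s_1\beta$. Since $s=\theta+\varsigma$ on $P_1P_2$, vanishing on a colouring $\cdots12\cdots$ implies vanishing on $\cdots21\cdots$. Thus $\beta=0$.

*Inversion.* Apply §3.1 to $M=\operatorname{Hom}_{\mathcal M}(X,-\,Y)$. For $i\ne j$, the map $t$ sends $P_iQ_j$ to $Q_jP_i$ by the mate of $\varsigma$ or of $\varsigma(1-\theta^2)$. This is invertible by (c), since $(y\otimes1-1\otimes y)^2-(\partial y)^2$ is monic in either factor. The other components of $t$ map $\bigoplus P_iQ_i$ into $\bigoplus Q_iP_i$.

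Put $U_i=M(P_iQ_i)$ and $U_i'=M(Q_iP_i)$. By (a) and (b), there are coprime $p_1,p_2\in\mathbb K[y]$ such that $p_i$ kills $U_i$ and $U_i'$. Let $K_i$ be the kernel attached to colour $i$. By (6),
$$p_1R_E\subset K_1=O_1R_E,\qquad p_2R_E\subset K_2=R_EO_2.$$

Let $(u,h)\in K$. Then $u\in U_1\oplus U_2$, and we have $p_2(u,h)\in K_1$ and $p_1(u,h)\in K_2$. It follows that both $p_1^2$ and $p_2^2$ multiply $O_1^{-1}hO_2^{-1}$ into $R_E$. Hence
$$h\in O_1R_EO_2.\tag{9}$$
If $h$ has order less than $\ell$, this forces $h=0$. Then $p_1u=p_2u=0$, so $u=0$. Thus $M(\rho)$ is injective.

The inversion relations of the two colours give $\dim U'-\dim U=\ell\dim B\dim E$. So $M(\rho)$ is bijective, and $\rho$ is invertible by Yoneda's lemma. Finally, (9) gives $O=O_1O_2$. ∎

### 5.3. Reduction to a finite field

Return to $\mathbb F$. Suppose that $0\ne\xi\in D_n\otimes D_m^{\rm op}\otimes\Lambda$ maps into $I_{n,m}$, with $\Lambda$ acting in the rightmost region. Expand $\xi$ in the monomial basis. Its coefficients are polynomials in the coordinates of the universal $o_1,\dots,o_N$, for some $N$.

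Homomorphisms to finite-dimensional Grassmann algebras separate the elements of $\Lambda$. By Lemma 2, there are such an algebra $G$ and a normal monic Laurent polynomial $O'\in L_G$ of order $\ell$ for which the specialization $\xi(O')$ is nonzero.

Choose a finitely generated subring $\mathbb A\subset\mathbb F$ containing $\frac12$ over which all of the following are defined:

* $B$ with its perfect trace pairing;
* $O'$ and its normality;
* the expansion of $\xi$;
* a derivation of $\xi\in I_{n,m}$ from the defining relations.

This is possible because each involves finitely many scalars. Enlarge $\mathbb A$ by inverting a nonzero coefficient of $\xi(O')$, and reduce modulo a maximal ideal. The residue field $\mathbb E$ is finite, so **$\psi$ now has finite order**.

Choose an even multiple $a$ of that order, large enough that $a>N$, that $a$ exceeds the total order of $\xi$, and that $f=O'x^a$ is a polynomial. Apply Proposition 6. On $v$, the series $O=fg^{-1}=O'(1-\lambda x^{-a})^{-1}$ has the same $o_1,\dots,o_N$ as $O'$.

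The category $\mathcal M$ is a direct sum indexed by the ranks of the two cyclotomic algebras, and each coloured letter changes one rank by one. The component of $P^nQ^mv$ in ranks $(n,m)$ is $P_1^nQ_2^mv$. Shorter words have no such component, so $I_{n,m}$ acts on it by zero.

On the other hand, $\xi$ acts on it by the image of $\xi(O')$ in $D_n^f\otimes(D_m^g)^{\rm op}$, up to the order-preserving automorphism of $D_m$ coming from $\Omega$. This image is nonzero by Lemma 5, because all its exponents are less than $a$. This contradiction proves Theorem B. ∎

## 6. The Grothendieck group

**Lemma 7.** Let $\Lambda$ be any graded free supercommutative algebra. The inclusion of $W=W_n\otimes W_m^{\rm op}$ into $A=D_n\otimes D_m^{\rm op}\otimes\Lambda$ induces an isomorphism on $K_0$.

*Proof.* Lemma 1 and the augmentation of $\Lambda$ give a retraction, so the map is injective. An idempotent matrix involves finitely many generators, so for surjectivity we may assume that $\Lambda$ is finitely generated.

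Let $J$ be the radical of $B$. It is homogeneous and $\psi$-stable. The ideal of $B^{\otimes n}$ generated by the copies of $J$ is nilpotent and is normalized by every $x_i$ and $s_i$. Hence the copies of $J$, together with the odd generators of $\Lambda$, generate a nilpotent ideal of $A$. Let $\overline A$ be the quotient and $\overline W$ the image of $W$ in it. Passing to these quotients does not change $K_0$.

Filter $\overline A$ by order, giving the even generators of $\Lambda$ order one. By Lemma 1, $\operatorname{gr}\overline A$ is the skew group ring of $S_n\times S_m$ over an iterated skew polynomial extension of
$$(B/J)^{\otimes n}\otimes((B/J)^{\rm op})^{\otimes m}.$$
In characteristic zero, this last algebra is semisimple, and so is $\operatorname{gr}_0\overline A=\overline W$. Therefore $\operatorname{gr}\overline A$ is noetherian of finite global dimension. Indeed, both properties pass to skew polynomial extensions by automorphisms and to skew group rings of finite groups of invertible order [MR, §§1.2, 7.5].

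Now we use Quillen's argument. Let $X$ be a finitely generated graded projective $\overline A$-module, with a good filtration by graded subspaces. Then $\operatorname{gr}X$ has a finite resolution by finitely generated projectives, graded also by order. By the graded Nakayama lemma, these are induced from $\overline W$.

Since $\overline W$ is semisimple, the first surjection lifts to a strict filtered surjection onto $X$ from an induced module. The associated graded of its kernel is the first syzygy. Repeating this gives a finite resolution of $X$ by modules induced from $\overline W$. So $[X]$ is in the image. ∎

The next lemma is a categorical form of [BSW1, Thm. 2.2].

**Lemma 8.** Let $\mathcal C$ be an idempotent complete additive category, and $\mathcal C'$ a full subcategory closed under sums and summands. Suppose $\iota:\mathcal A\to\mathcal C$ induces an equivalence with the additive quotient $\mathcal C/\mathcal C'$. Then $K_0(\mathcal C)=K_0(\mathcal C')\oplus K_0(\mathcal A)$.

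*Proof.* Given $X$, choose $f:X\to\iota A$ invertible in the quotient. Then $1_X=gf+ba$ for some $g$, $b$ and $a:X\to Y$ with $Y\in\mathcal C'$. So $(f,a):X\to\iota A\oplus Y$ is split injective. Its complement vanishes in the quotient and therefore lies in $\mathcal C'$. Thus the two groups generate $K_0(\mathcal C)$.

The quotient functor splits off $K_0(\mathcal A)$. It remains to show that $K_0(\mathcal C')$ injects.

Suppose $Y_1,Y_2\in\mathcal C'$ have the same class in $K_0(\mathcal C)$. After adding the same object of $\mathcal C'$ to both, there is an isomorphism $Y_1\oplus\iota A\cong Y_2\oplus\iota A$. Composing with an automorphism of $A$, we may assume that its $\iota A$-entry is $1-ba$, with $ba$ factoring through some $Y\in\mathcal C'$. Add $1_Y$ to this isomorphism. One elementary row operation and one elementary column operation turn that entry into $1$. Gaussian elimination then gives $Y_1\oplus Y\cong Y_2\oplus Y$. ∎

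*Proof of Theorem A(1).* Let $\mathcal C_N$ consist of the summands of sums of shifts of words of length at most $N$. By $\rho$, every word of length $N$ is isomorphic to the sum of one $P^nQ^m$ and shifts of shorter words. All morphisms preserve $n-m$.

Theorem B now identifies $\mathcal C_N/\mathcal C_{N-1}$ with the sum, over $n+m=N$, of the categories of finitely generated graded projective modules over $D_n\otimes D_m^{\rm op}\otimes\Lambda$. The actions on $P^nQ^m$ provide the functor $\iota$. Apply Lemmas 8 and 7 and take the union over $N$. The same proof applies to $\overline{\mathcal H}_\ell$ by §3.3. ∎

## 7. The multiplication

Put $V_j=V^{\otimes j}\,\mathbb FS_j\subset D_j$. This is a $W_j$-bimodule, because $\partial$ preserves $V\otimes V$. Its associated graded for the order filtration is the bimodule defining $\langle\ ,\ \rangle_\ell$. Since we pair projective modules, $V_j$ gives the same pairing.

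Let $t_{a,b}:P^aQ^b\to Q^bP^a$ be the composite of crossings $t$. For $\phi\in V_j$, let $\iota(\phi)$ insert the mate $\mathbb 1\to Q^jP^j$ of $\phi$ between the $Q$'s and the $P$'s. The maps $\iota(\phi)\,t_{n-j,m-j}$ combine to a morphism
$$V_j\otimes P^{n-j}Q^{m-j}\to Q^mP^n.$$
It is equivariant for $(W_j\otimes W_{n-j})\otimes(W_j\otimes W_{m-j})^{\rm op}$, because elements of $B$ and crossings slide through crossings. Inducing to $W_n\otimes W_m^{\rm op}$ gives an equivariant morphism
$$\mu_{m,n}:\bigoplus_j\operatorname{Ind}\big(V_j\otimes P^{n-j}Q^{m-j}\big)\to Q^mP^n.$$

**Proposition 9.** The morphism $\mu_{m,n}$ is invertible.

*Proof.* Its components are $w\,\iota(\phi)\,t_{n-j,m-j}$, where $w$ runs over coset representatives in $S_n\times S_m$. Filter the source by the order of $\phi$. The summands of the associated graded are indexed by partial matchings of the $Q$'s with the $P$'s, with each matched pair labelled by a basis element of $V$.

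Elements of $D_{m+n-j}$ have mates $P^{n-j}Q^{m-j}\to Q^mP^n$. We first observe:

$(*)$ If such an element has order at most $e<\ell$, its mate factors through the part of $\mu_{m,n}$ of order at most $e$.

Indeed, modulo lower order, labels slide freely along the strands of a permutation. Move the labels of the strands having both ends in the target into $\iota(\phi)$, and move all other labels to the source. This gives the required factorization modulo lower order, and $(*)$ follows by induction on $e$.

Now induct on $m$, the case $m=0$ being trivial. Iterating $\rho$ gives
$$P^aQ\oplus(V\otimes P^{a-1})^{\oplus a}\cong QP^a.$$
Its components are $t_{a,1}$ and diagrams containing one cup labelled by some $r\in V$. Composing these isomorphisms with $1_Q\otimes\mu_{m-1,n}$ gives an isomorphism $\nu$ onto $Q^mP^n$, whose summands are indexed by the same labelled matchings.

The components of $\nu$ using $t_{a,1}$ already have the form occurring in $\mu_{m,n}$. The others differ from that form only in the position of the new label $r$. Slide $r$ into position. The errors have order less than that of $r$, so we can apply $(*)$ to them before the old cups are inserted. Since $\iota(\phi)\iota(\phi')=\iota(\phi\otimes\phi')$, the errors factor through a strictly lower filtration step of $\mu_{m,n}$.

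Thus $\nu=\mu_{m,n}\nu'$, where $\nu'$ is filtered and invertible on the associated graded. So $\nu'$ and $\mu_{m,n}$ are invertible. ∎

*Proof of Theorem A(2).* Over an algebraically closed field, the outer product of two indecomposable projectives is indecomposable unless both are isomorphic to their parity shifts. In that case it is the sum of an indecomposable and its parity shift [Kl, Lem. 12.2.13]. This case occurs only when $\mathbf k=\mathbb Z[\frac12,q^{\pm1}]$ (see [RS, §4]).

Hence part 1 identifies $K_0(\mathcal H)\otimes\mathbf k$ with $H^+\otimes H^-$. Within each factor, tensor product in $\mathcal H$ corresponds to induction. Finally, tensor the equivariant isomorphism $\mu_{m,n}$ with a projective right $W_n$-module $N$ and a projective left $W_m$-module $M$. Taking classes gives the cross relation of $\mathfrak h_\ell(B)$. ∎

## 8. Comparison with the Rosso–Savage category

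It remains to identify $\overline{\mathcal H}_1(B)$ with the category of [RS, §6] for $B^{\rm op}$, before sums and shifts are adjoined. For even trace this is due to Savage [S1]. The following argument covers both parities. For odd trace, we read the signs in the isotopy relations of [RS] as those holding in their action [RS, Thm. 7.4].

In $\overline{\mathcal H}_1$ we have $O_+=x$. Use $\rho^{-1}$ to define $t':QP\to PQ$ and $d':QP\to\mathbb 1$ by
$$t't=1,\qquad t'c_b=0,\qquad d't=0,\qquad d'c_b=\operatorname{tr}(b)\qquad(b\in B).$$
Invertibility of $\rho$ then gives the double-crossing, left-curl and circle relations of [RS].

Apply $1\otimes d'$ and $1\otimes t'$ to (7). Since $F=x$, we obtain
$$(1\otimes d')(c'\otimes1)=\pm1_P,\qquad(1\otimes t')(c'\otimes1)=\pm(s\otimes1)(1\otimes c').$$
The mirror images of these identities also hold. Indeed, the presentation in §2.2 is invariant under reversing tensor products, exchanging $P$ and $Q$, sending $r,s$ to $r^*,s^*$, and replacing $L$ by $L^{\rm op}$. Comparing leading terms in $K$ also gives $bc'=\pm c'\psi(b)$.

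Together with the identities for mates under $(c,d)$, these give all the zigzag, crossing-rotation and token-slide relations, up to sign. Normalize $c'$ so that the first displayed sign is positive. In the action of Lemma 5 with $f=x$, we have $D_n^f=W_n$, and the generators act by the maps of [RS, §7]. The signs therefore agree with theirs. We obtain a functor from their category to $\overline{\mathcal H}_1$, which by (5) sends the right curl to $\pm x$.

Conversely, define $x$ in their category to be the right curl with this sign. By [RS, Lems. 8.1 and 8.3], we have
$$bx=\pm x\psi(b),\qquad(x\otimes1)s\mp s(1\otimes x)\in B\otimes B.$$
Apply the functor just constructed. Since $D_2$ embeds in $\operatorname{End}(PP)$, the signs and the tensor must be those of §2. Their local relations make $\rho$ invertible. Finally, $c_x$ factors through $t$, so $O_+=x$ and $o_1=0$.

This defines a functor in the other direction. The two functors are mutually inverse, because $\rho^{-1}$ determines $c'$, $d'$ and $t'$. Theorem A(3) now follows from Theorem A(2). ∎

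By [RS, Rem. 6.2], the Clifford superalgebra gives the category of [CS, §6]. Its Grothendieck ring, with the coefficients $\mathbf k$ above, is therefore the twisted Heisenberg algebra.
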